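\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\ps}[1]{\|#1\|_{\psi_2}}
\newcommand{\lstar}{\ell_*}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the reconstruction theorem\\ for subgaussian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Mendelson, Pajor and Tomczak-Jaegermann showed that a point of a
star-shaped set can be recovered from $k$ isotropic subgaussian
measurements, up to an error governed by a local Gaussian mean width.
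Their theorem rests on a bound for
$\sup_{f\in F}|k^{-1}\sum_{i=1}^k f^2(X_i)-\E f^2|$ in terms of the
$\gamma_2$ functional of $F$ in the $\psi_2$ metric.

We give a short, self-contained proof of this bound and deduce the
reconstruction theorem. The observation is that the process becomes
subgaussian once it is divided by a constant plus its own supremum.
This follows from Taylor's formula and Markov's inequality. Bernstein's
inequality, the distinction between small and large deviations, and the
splitting of chains are no longer needed.

\section{Introduction}

This note gives a new proof of the main theorem of Mendelson, Pajor and
Tomczak-Jaegermann \cite{MPT} on approximate reconstruction. A vector
$v$ is known to lie in a set $T\subset\R^n$, and one observes
$\Gamma v=(\inr{X_i,v})_{i=1}^k$, where $X_1,\dots,X_k$ are independent
random vectors with a common law $\mu$. The question is how far from $v$
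a point $y\in T$ can be if it nearly fits the observations.

Write $\ps{f}=\inf\{u>0:\E\exp(f^2/u^2)\le2\}$. The measure $\mu$ is
\emph{isotropic and $\psi_2$ with constant $\alpha$} if
\[
\E\inr{X_1,x}^2=|x|^2\quad\text{and}\quad
\ps{\inr{X_1,x}}\le\alpha|x|\qquad(x\in\R^n).
\]
The set $T$ is \emph{star-shaped} if $\lambda T\subset T$ for
$0\le\lambda\le1$. Let $\lstar(T)=\E\sup_{x\in T}|\inr{\xi,x}|$, where
$\xi$ is a standard Gaussian vector and $\lstar(\emptyset)=0$, and put
\begin{equation}\label{eq:r}
r_k^*(\theta,T)=\inf\bigl\{\rho>0:\
c\,\alpha^2\lstar(T\cap\rho S^{n-1})\le\rho\,\theta\sqrt k\bigr\}.
\end{equation}
Here $c$ is an absolute constant, fixed in Section~\ref{sec:op}.

\begin{TheoremA}[\cite{MPT}]
Let $T\subset\R^n$ be star-shaped, and let $\mu$ be isotropic and
$\psi_2$ with constant $\alpha$. With probability at least
$1-\exp(-c_0k/\alpha^4)$, where $c_0>0$ is an absolute constant,
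\[
|y-v|\le\frac{2\,|\Gamma y-\Gamma v|}{\sqrt k}+r_k^*(1/2,T-T)
\qquad\text{for all }y,v\in T.
\]
\end{TheoremA}

The difficulty lies in an estimate for an empirical process. Let
$X_1,\dots,X_k$ now be an independent sample from any probability space
$(\Omega,\mu)$, and for a function $f$ on $\Omega$ set
\[
Z_f=\frac1k\sum_{i=1}^kf^2(X_i)-\E f^2 .
\]
For a metric space $(F,d)$, let
\[
\gamma_2(F,d)=\inf\sup_{f\in F}\sum_{s\ge0}2^{s/2}d(f,F_s).
\]
The infimum is over \emph{admissible} sequences of subsets
$F_s\subset F$, those with $|F_0|=1$ and $|F_s|\le2^{2^s}$. We write
$\gamma_2(F)$ when $d$ is the $\psi_2$ metric.

\begin{TheoremB}
Let $F$ be a class of functions with $R=\sup_{f\in F}\ps f<\infty$. For
all $k\ge1$ and $u\ge1$, with probability at least $1-e^{-u^2}$,
\[
\sup_{f\in F}|Z_f|\le R\delta+\delta^2,\qquad\text{where}\quad
\delta=\frac{140\,(\gamma_2(F)+uR)}{\sqrt k}.
\]
\end{TheoremB}

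This contains the main technical result of \cite{MPT}, Theorem~D there
(see Corollary~\ref{cor:D}), and it does not require $F$ to lie on the
$L_2$ sphere. In this generality it is due, up to constants, to Dirksen
\cite{D} and Bednorz \cite{B}. Our contribution is the proof.

The obstacle is that $f^2-g^2$ is only subexponential, so that
Bernstein's inequality gives $Z_f-Z_g$ a tail with two regimes. The
proof in \cite{MPT}, which builds on Klartag and Mendelson \cite{KM},
cuts every chain at the level $2^s\approx k$, estimates the pieces by
different methods, and then handles a cross term. The proofs in
\cite{D,B} make the same cut. The simplest earlier proof that we know is
that of Liaw, Mehrabian, Plan and Vershynin \cite{LMPV}. Following
Schechtman \cite{S}, they show that $|\Gamma x|-\sqrt k\,|x|$ has
subgaussian increments. This avoids the cut, but the two regimes
reappear in the increment estimate. Small and large deviations are
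treated separately, Bernstein's inequality is applied to each of
$f^2-g^2$, $f^2$ and $(f-g)^2$, and points off the sphere need one more
step.

In the proof below there is only one regime. Up to normalization,
$f^2-g^2$ is a product $hb$, with $h$ proportional to $f-g$ and $b=f+g$.
Although $e^{\lambda hb}$ need not be integrable for large $\lambda$, one
has $\lambda hb-\lambda^2b^2/2\le h^2/2$ for \emph{every} $\lambda$. The
price of subtracting $\lambda^2b^2/2$ is the empirical mean of $b^2$,
which is controlled by $S=\sup_f|Z_f|$ itself. It follows that
$Z_f/(M+S)$ is a subgaussian process for any constant $M\ge R^2$. The
ordinary chaining bound then gives an inequality for $S/(M+S)$, which we
solve for $S$.

Some of the ideas are borrowed. Looking for a subgaussian transform of
the process is the strategy of \cite{S,LMPV}. Subtracting a quadratic
term in the exponent is the basic device for self-normalized sums
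\cite{PKL,De,BT}. There one typically subtracts the square of the whole
summand, whereas we subtract the square of one factor. Bounding a
supremum of squares in terms of itself is familiar from Rudelson's work
\cite{R}.

The note is organized as follows. Section~\ref{sec:emp} proves Theorem~B
without using any outside result. Section~\ref{sec:op} specializes it to
linear functionals. There, as in \cite{MPT} and \cite{LMPV}, the
majorizing measure theorem converts $\gamma_2$ into $\lstar$, and this is
the only result that we quote. Section~\ref{sec:rec} deduces Theorem~A.

We denote the Euclidean norm by $|x|$. As usual, a supremum over an
uncountable class is an essential supremum, so it may be taken over a
countable subclass. For linear functionals it is the ordinary supremum,
by continuity.

\section{Empirical Processes}\label{sec:emp}

Since $e^y\ge1+y+y^2/2$ for $y\ge0$, every function $f$ satisfies
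\begin{equation}\label{eq:mom}
\E f^2\le\ps f^2\qquad\text{and}\qquad\E f^4\le2\ps f^4 .
\end{equation}
The following inequality takes the place of Bernstein's.

\begin{Lemma}\label{lem:taylor}
For all $h,x\in\R$,
\[
e^{hx-x^2/2}\le1+hx+\tfrac12x^2e^{h^2/2}.
\]
\end{Lemma}

\begin{proof}
As a function of $x$, the left side has value $1$ and derivative $h$ at
the origin. With $w=(x-h)^2$, its second derivative is
$e^{h^2/2}(w-1)e^{-w/2}$. This is at most $e^{h^2/2}$, because
$we^{-w/2}\le2/e$. Now apply Taylor's formula.
\end{proof}

In the next two lemmas, $G$ is a finite class of functions whose
$\psi_2$ norms are at most $R>0$. The first lemma is the main step.

\begin{Lemma}\label{lem:incr}
Let $S=\max_{f\in G}|Z_f|$, fix a number $M\ge R^2$, and put
\[
Y_f=\frac{\sqrt{kM}}{7}\cdot\frac{Z_f}{M+S}.
\]
Then for all $f,g\in G\cup\{0\}$ and $t>0$,
\begin{equation}\label{eq:incr}
\Pp\bigl(|Y_f-Y_g|>\sqrt t\,\ps{f-g}\bigr)\le2e^{-t}.
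\end{equation}
\end{Lemma}

\begin{proof}
Assume $f\ne g$, and set $h=(f-g)/\ps{f-g}$ and $b=f+g$. Then
$\E e^{h^2}\le2$ and $\E b^4\le2(2R)^4$, so
$\E\,b^2e^{h^2/2}\le8R^2$ by Cauchy--Schwarz. For any $\lambda>0$,
Lemma~\ref{lem:taylor} with $x=\lambda b$ gives
\[
\E\exp\bigl(\lambda hb-\lambda^2b^2/2\bigr)
\le1+\lambda\E hb+4\lambda^2R^2
\le\exp\bigl(\lambda\E hb+4\lambda^2R^2\bigr).
\]
By independence and Markov's inequality, with probability at least
$1-e^{-t}$,
\[
\sum_{i=1}^k\bigl(\lambda hb-\lambda^2b^2/2\bigr)(X_i)
\le k\bigl(\lambda\E hb+4\lambda^2R^2\bigr)+t .
\]
Since $b^2/2\le f^2+g^2$, the empirical mean of $b^2/2$ is always at most
$2(S+R^2)$. Take $\lambda=\sqrt{t/(kM)}$ and divide by $k\lambda$ to get
\[
\frac{Z_f-Z_g}{\ps{f-g}}\le\lambda\,(2S+6R^2+M)\le7\lambda\,(M+S).
\]
This says that $Y_f-Y_g\le\sqrt t\,\ps{f-g}$. Exchanging $f$ and $g$
completes the proof.
\end{proof}

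The second lemma is the standard generic chaining bound for a
subgaussian process (see \cite{T2}, and \cite{D} for this form). It uses
nothing but \eqref{eq:incr}, so the random denominator in $Y_f$ is
harmless. We include the proof for completeness.

\begin{Lemma}\label{lem:chain}
Let $(Y_f)_{f\in G\cup\{0\}}$ be any process that satisfies
\eqref{eq:incr} and has $Y_0=0$. For $u\ge1$, with probability at least
$1-e^{-u^2}$,
\[
\max_{f\in G}|Y_f|\le5\,(\gamma_2(G)+uR).
\]
\end{Lemma}

\begin{proof}
Take an optimal admissible sequence $(G_s)$, with $G_s=G$ for large $s$.
Let $s_0$ be the least integer with $2^{s_0}\ge u^2$. For $f\in G$ put
$f_{s_0-1}=0$, and for $s\ge s_0$ let $f_s$ be a point of $G_s$ nearest
to $f$. At level $s$ there are at most $4^{2^s}$ pairs $(f_{s-1},f_s)$.
Apply \eqref{eq:incr} to each of them with $t=4\cdot2^s$. Outside an
event of probability at most
\[
2\sum_{s\ge s_0}(4e^{-4})^{2^s}\le2\sum_{j\ge u^2}e^{-2j}\le e^{-u^2},
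\]
every $f\in G$ satisfies
\[
|Y_f|\le2\sum_{s\ge s_0}2^{s/2}\ps{f_s-f_{s-1}}
\le2\sqrt2\,uR+2(1+\sqrt2)\,\gamma_2(G).
\]
In the last step we used $2^{s_0}\le2u^2$ for the first term and the
triangle inequality through $f$ for the others.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $R>0$ and $\delta<\infty$. By monotone convergence it
suffices to bound $S=\max_{f\in G}|Z_f|$ for each finite $G\subset F$.
Moving the points of an admissible sequence of $F$ to their nearest
points in $G$ shows that $\gamma_2(G)\le2\gamma_2(F)$. Apply
Lemmas~\ref{lem:incr} and~\ref{lem:chain} with $M=(R+\delta)^2$. With
probability at least $1-e^{-u^2}$,
\[
\frac{S}{M+S}\le\frac{35\,(\gamma_2(G)+uR)}{\sqrt{kM}}
\le\frac{\delta}{2\sqrt M}\le\frac12 .
\]
Hence $S\le M$, and so
$S\le2M\cdot\delta/(2\sqrt M)=\delta(R+\delta)$.
\end{proof}

We record the form in which the estimate appears in \cite{MPT}.

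\begin{Corollary}\label{cor:D}
Let $F$ be a symmetric class of $\psi_2$ diameter $\alpha$. If
$0<\theta\le\alpha^2$ and $c_1\alpha\gamma_2(F)\le\theta\sqrt k$, then
\[
\Pp\Bigl(\sup_{f\in F}|Z_f|\le\theta\Bigr)
\ge1-\exp(-c_2\theta^2k/\alpha^4).
\]
Moreover, for every $k\ge1$,
\[
\E\sup_{f\in F}|Z_f|\le
c_3\Bigl(\frac{\alpha\gamma_2(F)}{\sqrt k}+\frac{\gamma_2(F)^2}{k}\Bigr).
\]
Here $c_1,c_2,c_3>0$ are absolute constants.
\end{Corollary}

\begin{proof}
By symmetry $\alpha=2R$, and the term $s=0$ shows that
$\gamma_2(F)\ge R$. Let $c_1=560$ and
$u=\theta\sqrt k/(c_1\alpha R)$. Then $u\ge\gamma_2(F)/R\ge1$, so
\[
\delta\le280\,uR/\sqrt k=\theta/(2\alpha)\le R .
\]
Thus $R\delta+\delta^2\le\alpha\delta\le\theta$, and the first claim
holds with $c_2=4/c_1^2$. For the second, note that
$\delta\le280\,u\gamma_2(F)/\sqrt k$ for every $u\ge1$, and integrate the
tail bound of Theorem~B.
\end{proof}

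\begin{Remark}
In \cite{MPT} the class lies on the unit sphere of $L_2$ and is
symmetric by convention. Then $\alpha\ge2$, so the range $0<\theta<1$
treated there is covered. Under the hypothesis of the first claim,
$\gamma_2(F)\le\alpha\sqrt k$, and the expectation is at most
$2c_3\alpha\gamma_2(F)/\sqrt k$. This gives \cite[Theorem~D]{MPT}, with
$\alpha$ in place of $\alpha^2$ in the expectation bound.

The introduction of \cite{MPT} omits the upper bound on $\theta$ and the
term in $\gamma_2(F)^2/k$, but Theorem~2.4 and Corollary~2.8 of that
paper include them. Neither can be dropped in general. To see this, take
$k=1$ and the unit linear functionals of a standard Gaussian vector in
$\R^n$. Then let $\theta\to\infty$ with $n=1$, or let $n\to\infty$.
\end{Remark}

\begin{Remark}
The same proof gives the optimal dependence on the subgaussian constant,
although we shall not need it. Suppose that $\E f^2=1$ on $F$, and let
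$p=\log_2(2R^2)\ge1$. In the proof of Lemma~\ref{lem:incr}, divide $h$ by
$\sqrt p$. Jensen's inequality for the probability measure $f^2d\mu$,
followed by Cauchy--Schwarz, gives
\[
\E f^2e^{h^2/2}\le\bigl(\E f^2e^{ph^2/2}\bigr)^{1/p}\le(2R^2)^{1/p}=2 .
\]
The same bound holds for $g$, so $\E\,b^2e^{h^2/2}\le8$. Hence
$Y_f/\sqrt p$ satisfies \eqref{eq:incr} for every $M\ge1$. Taking
$M=(1+\sqrt p\,\delta)^2$ improves the bound in Theorem~B to
$\sqrt p\,\delta+p\,\delta^2$. For linear functionals this replaces
$\alpha^2$ by $\alpha\sqrt{\log(2\alpha)}$, a dependence that was first
obtained, and shown to be optimal, in \cite{JLPY}.
\end{Remark}

\section{Subgaussian Operators}\label{sec:op}

From now on $\mu$ is an isotropic $\psi_2$ measure on $\R^n$ with
constant $\alpha$. Talagrand's majorizing measure theorem \cite{T1,T2}
provides an absolute constant $L$ such that every nonempty bounded
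$K\subset\R^n$ satisfies
\begin{equation}\label{eq:mm}
\gamma_2(K,|\cdot|)\le L\,\lstar(K).
\end{equation}
We take $c=2c_1L$ in \eqref{eq:r} and put $\bar c=c_2/16$. The next
statement is \cite[Theorem~3.3]{MPT}, the full version of Theorem~A.

\begin{Theorem}\label{thm:op}
Let $T\subset\R^n$ be star-shaped and let $0<\theta<1$. With probability
at least $1-\exp(-\bar c\,\theta^2k/\alpha^4)$, every $x\in T$ with
$|x|>r_k^*(\theta,T)$ satisfies
\begin{equation}\label{eq:two}
(1-\theta)|x|^2\le\frac{|\Gamma x|^2}{k}\le(1+\theta)|x|^2 .
\end{equation}
If the infimum in \eqref{eq:r} is attained, the points with
$|x|=r_k^*(\theta,T)$ may be included.
\end{Theorem}

\begin{proof}
We may assume that $r=r_k^*(\theta,T)$ is finite. Choose a nonincreasing
sequence $\rho_j\to r$ in the set appearing in \eqref{eq:r}, taking it
constant if the infimum is attained. Since $T$ is star-shaped, the sets
$\rho_j^{-1}T\cap S^{n-1}$ increase with $j$, and their union $K$
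contains $x/|x|$ for every $x$ under consideration. We may assume that
$K\ne\emptyset$. By monotone convergence,
$c\,\alpha^2\lstar(K)\le\theta\sqrt k$.

Let $F=\{\inr{\cdot,x}:x\in K\cup(-K)\}$. Its $\psi_2$ diameter
$\alpha_F$ lies between $2$ and $2\alpha$. The $\psi_2$ condition and
\eqref{eq:mm} give $\gamma_2(F)\le L\alpha\,\lstar(K)$, and therefore
$c_1\alpha_F\gamma_2(F)\le\theta\sqrt k$. For $f=\inr{\cdot,x}\in F$ we
have $Z_f=|\Gamma x|^2/k-1$ by isotropy. Thus Corollary~\ref{cor:D}
yields \eqref{eq:two} on $K$ with the stated probability, and homogeneity
finishes the proof.
\end{proof}

\begin{Remark}
The statement in \cite{MPT} reads $|x|\ge r_k^*(\theta,T)$, but the
endpoint must in general be excluded when the infimum is not attained.
If $T$ is the closed Euclidean unit ball and $k$ is much smaller than
$n$, then $r_k^*(\theta,T)=1$, while $\Gamma$ vanishes on a unit vector.
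This does not affect Theorem~A.
\end{Remark}

\section{Approximate reconstruction}\label{sec:rec}

\begin{proof}[Proof of Theorem A]
The set $T-T$ is star-shaped, so Theorem~\ref{thm:op} applies to it with
$\theta=1/2$. With probability at least $1-\exp(-\bar c\,k/(4\alpha^4))$,
every difference $x=y-v$ of points of $T$ satisfies
\[
|x|\le r_k^*(1/2,T-T)\qquad\text{or}\qquad
|x|\le\sqrt2\,|\Gamma x|/\sqrt k .
\]
Each alternative implies the required inequality.
\end{proof}

The applications in Sections~4 and~5 of \cite{MPT}, to $\ell_1$ and weak
$\ell_p$ balls, exact reconstruction and neighborly polytopes, use the
randomness of $\Gamma$ only through \eqref{eq:two}. They can therefore be
based on the proof above as well.

\end{document}
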